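\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{The exact packing measure of the von Koch curve and of self-similar sets of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the packing measure of the von Koch curve is $2^{s-1}$, where $s=\log4/\log3$, and we find the balls of least density on the snowflake. For every strongly separated self-similar set in $\mathbb R^n$ of dimension less than one, we reduce the packing and Hausdorff measures to extrema over an explicit finite family of sets. This gives a closed formula for the packing measure of almost every such set generated by homotheties. We also show that no formula of this kind holds for the Sierpinski gasket, the Sierpinski carpet or the Menger sponge.
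\end{abstract}

\section{Introduction and definitions}

This paper is concerned with exact values of the packing measure of self-similar sets. Let $\Psi=\{f_1,\dots,f_N\}$, $N\ge2$, be contracting similitudes of $\mathbb R^n$ with ratios $r_i$. Let $E=\bigcup_if_i(E)$ be their attractor, and define $s$ by $\sum_ir_i^s=1$. We assume the \emph{open set condition} (OSC): the images $f_i(\mathcal O)$ of some bounded open set $\mathcal O$ are disjoint subsets of $\mathcal O$. By Schief's theorem \cite{Sch} we may, and always do, take $\mathcal O\cap E\neq\emptyset$. The Hausdorff measure $H^s$ and the packing measure $P^s$, restricted to $E$, are then multiples of one probability measure $\mu$. The problem is to find the multiples. Mor\'an \cite{Mo} showed that
\begin{equation}\label{moran}
P^s(E)=\sup\{h(x,d):x\in E,\ B(x,d)\subset\mathcal O\},\qquad h(x,d):=\frac{(2d)^s}{\mu(B(x,d))}.
\end{equation}

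This supremum has been evaluated in few cases. Feng \cite{Fe} treated linear Cantor sets, whose Hausdorff measure had been found by Marion \cite{Ma} and by Ayer and Strichartz \cite{AS}. In the plane there are formulas for some disconnected gaskets \cite{TT,LM} and for some products of Cantor sets \cite{JZZL,JZ}. Under strong separation, Llorente and Mor\'an \cite{LM} gave an algorithm converging to $P^s(E)$, with error bounds supplied in \cite{LMM1}. They observed that its output becomes constant in several examples of small dimension.

For the classical connected fractals there have been only estimates, such as $1.6677\le P^s(S)\le1.6713$ for the Sierpinski gasket \cite{LMM2}. The gasket and the von Koch curve are the two examples named in \cite{LMM3} of sets for which none of the Hausdorff, spherical, centred Hausdorff and packing measures is known exactly. Our main theorem determines the packing measure of the second.

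Let $K$ be the von Koch curve over $[0,1]$. Let $\Gamma$ be the snowflake, made of three copies of $K$ placed outwards on the sides of a unit equilateral triangle, and let $\mu$ be the natural measure on $\Gamma$ giving mass one to each copy. Cut each copy into $2^k$ consecutive pieces of equal mass. The ends of these pieces are the \emph{vertices of generation $k$}.

\begin{theorem}\label{koch}
Let $s=\log4/\log3$. For all $x\in\Gamma$ and $0<d<1/2$,
\begin{equation}\label{sharp}
\mu(B(x,d))\ge2d^s .
\end{equation}
Equality holds if and only if, for some $k$, the point $x$ is a vertex of generation $k$ and $d=3^{-(k+1)/2}$. Consequently
\[
P^s(K)=2^{s-1}=1.199023\ldots\qquad\text{and}\qquad P^s(\Gamma)=3\cdot2^{s-1}.
\]
\end{theorem}

To our knowledge this is the first exact value of any of these measures for one of the classical connected self-similar sets of non-integer dimension. The proof, in Section~\ref{sec:koch}, can be checked by hand. It rests on a tangency: the optimal circles touch lines that carry Cantor subsets of the curve. The same tangency occurs in the Cantor products of \cite{JZZL,JZ}.

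The optimal balls in Theorem~\ref{koch} cut out finite unions of cylinder sets, which is why their mass can be written down. Our other results concern when this happens in general. The system $\Psi$ satisfies the \emph{strong separation condition} (SSC) if
\[
c:=\min_{i\ne j}\dist(f_i(E),f_j(E))>0 .
\]
Let $\mathcal A_k$ be the finite family of non-empty unions of cylinders of generation $k$. For $A\in\mathcal A_k$ with $A\ne E$, put
\[
\rho(A):=\max_{x\in A}\dist(x,E\setminus A).
\]

\begin{theorem}\label{finite}
Suppose that $\Psi$ satisfies the SSC, $|E|=1$ and $s<1$. If $r_{\max}^{k(1-s)}<c\,r_{\min}^s$, then
\begin{align}
P^s(E)&=\max\Big\{\frac{(2\rho(A))^s}{\mu(A)}:A\in\mathcal A_{k+1},\ A\ne E,\ \rho(A)\le c\Big\},\label{finP}\\
H^s(E)&=\min\Big\{\frac{|A|^s}{\mu(A)}:A\in\mathcal A_k\Big\}.\label{finH}
\end{align}
\end{theorem}

This carries the finiteness phenomenon found on the line in \cite{AS,Fe} to all ambient dimensions and arbitrary rotations.

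Suppose now that the maps are homotheties, $f_i(x)=r_ix+(1-r_i)t_i$. We call the images of the fixed points $t_j$ under compositions of the maps the \emph{corners} of $E$. A cylinder lies in the convex hull of $N$ of its corners, so \eqref{finH} evaluates $H^s(E)$ exactly by a finite computation. For the packing measure we have the following.

\begin{theorem}\label{typical}
Fix ratios with $\sum_ir_i<1$, that is, $s<1$. For Lebesgue almost every $(t_1,\dots,t_N)\in(\mathbb R^n)^N$ for which the homotheties $f_i$ satisfy the SSC, there are corners $y,z$, a finite union of cylinders $A$ and $\kappa\in\{1,2\}$ such that
\[
P^s(E)=\frac{(\kappa|y-z|)^s}{\mu(A)} .
\]
\end{theorem}

Thus closed formulas like those suggested by the algorithm of \cite{LM} are typical below dimension one, and need no symmetry. In large dimension they never occur.

\begin{theorem}\label{never}
Let $\Psi$ consist of homotheties, satisfy the OSC and have $s>\min\{2,(n+1)/2\}$. Suppose that $x\in E$, $B(x,d)\subset\mathcal O$, and that the open ball $B'(x,d)$ agrees with a finite union of cylinders up to a $\mu$-null set. Then $h(x,d)<P^s(E)$.
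\end{theorem}

Theorems~\ref{finite} and \ref{typical} are proved in Section~\ref{sec:small}. Section~\ref{sec:large} contains the proof of Theorem~\ref{never} and examples.

We end with the notation. The closed and open balls are $B(x,d)$ and $B'(x,d)$, the diameter of $A$ is $|A|$, and $r_{\min},r_{\max}$ are the extreme ratios. As in \cite{LM}, a ball of radius $d$ contributes $(2d)^s$ to a packing, and a set $U$ contributes $|U|^s$ to a covering. For a word $\mathbf i=i_1\dots i_k$ we put $f_{\mathbf i}=f_{i_1}\circ\dots\circ f_{i_k}$ and $r_{\mathbf i}=r_{i_1}\cdots r_{i_k}$. The set $E_{\mathbf i}=f_{\mathbf i}(E)$ is a \emph{cylinder of generation $k$}, and $\mu(E_{\mathbf i})=r_{\mathbf i}^s$. For an infinite code $\mathbf i$, the word formed by its first $m$ letters is $\mathbf i(m)$, and $\pi(\mathbf i)$ is the point common to all $E_{\mathbf i(m)}$. We use two standard consequences of the OSC \cite{Hu}: distinct cylinders of one generation overlap in $\mu$-null sets, and $\mu(B(z,t))\le Ct^s$ for all balls.

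\section{The packing measure of the von Koch curve}\label{sec:koch}

In this section we work in $\mathbb C$, and
\[
s=\frac{\log4}{\log3}=1.26185\ldots,\qquad\lambda=\sqrt3,\qquad\omega=e^{i\pi/3},\qquad w=\frac{1+\omega}3 .
\]
Note that $\lambda^s=2$. On $\Gamma$, and on any similar copy of a part of $\Gamma$, the letter $\mu$ stands for $H^s/H^s(K)$.

\subsection{Arcs and vertices}

The curve $K$ is the attractor of the two maps $z\mapsto w\bar z$ and $z\mapsto w+\bar w\bar z$, of ratio $1/\lambda$. Its convex hull is the triangle $\Delta$ with vertices $0,1,w$, whose base angles are $30^\circ$. It is symmetric about the line $\operatorname{Re}z=1/2$.

An \emph{arc} will mean a similar copy $C$ of $K$. It has two \emph{ends}, joined by its \emph{base}, and an \emph{apex}, which corresponds to $w$. Its mass is $|C|^s$. The apex divides $C$ into two \emph{halves}, which are arcs of diameter $|C|/\lambda$. Halving $k$ times divides $\Gamma$ into the arcs of generation $k$.

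At each end, the convex hull of an arc spans a \emph{sector} of angle $30^\circ$. One side of the sector contains the base and the other contains the apex. The half at that end spans the same sector, with the roles of the sides exchanged.

Since $\Gamma$ is a Jordan curve, exactly two arcs of generation $k$ end at a vertex $v$ of generation $k$. In suitable polar coordinates centred at $v$, their sectors are
\begin{equation}\label{sectors}
30^\circ\le\theta\le60^\circ\qquad\text{and}\qquad-60^\circ\le\theta\le-30^\circ .
\end{equation}
Indeed, this holds in generation $0$ and at the apex of any arc, and it is preserved by halving. We call the sides $\theta=\pm30^\circ$ \emph{inner} and the sides $\theta=\pm60^\circ$ \emph{outer}. For the same reason, the two bases are either both inner or both outer, and the two cases alternate with the generation. When they are outer we say that $v$ is \emph{wide} in that generation. The two arcs are then the halves of an arc with apex $v$.

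\begin{lemma}\label{lattice}
If $v$ is a vertex of generation $k$, then an arc of generation $k$ that does not end at $v$ meets $B(v,\lambda^{-k-1})$ in at most one point.
\end{lemma}

\begin{proof}
The bases of generation $k$ are edges of a triangular lattice of side $\lambda^{-k}$. This follows by induction, since each apex is the centre of a lattice triangle and adding the centres produces the next lattice. So the convex hull of the given arc is spanned by an edge and the centre of a lattice triangle. If $v$ is a vertex of that triangle, the edge is the opposite one, and the point of the hull nearest to $v$ is the centre, at distance $\lambda^{-k-1}$. Otherwise the distance is at least $\frac{\sqrt3}2\lambda^{-k}>\lambda^{-k-1}$.
\end{proof}

\subsection{Balls centred at an end}

The first estimate measures the mass gained when a circle tangent to the base of $K$ at $0$ is enlarged. Put
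\[
\eta(z)=2\sqrt3\operatorname{Im}z,\qquad Q(z)=|z+i\sqrt3|^2-3=|z|^2+\eta(z),
\]
and $G(u)=\mu\{z\in K:Q(z)\le u\}$.

\begin{lemma}\label{cusp}
$G(u)\ge\frac{27}{64}u$ for $0<u\le\frac43$.
\end{lemma}

\begin{proof}
The functions $Q$ and $\eta$ are convex, so their maxima on an arc are attained at an end or at the apex. If $9z=m+l\omega$ with $m,l$ real, then
\[
81Q(z)=m^2+ml+l^2+27l,\qquad\eta(z)=l/3 .
\]
Let $z_0,\dots,z_{16}$ be the points dividing $K$ into sixteen arcs of equal mass:
\[
\begin{array}{c|ccccccccc}
j&0&1&2&3&4&5&6&7&8\\\hline
9z_j&0&1&1+\omega&2&3&3+\omega&2+2\omega&3+2\omega&3+3\omega\\
81Q&0&1&30&4&9&40&66&73&108
\end{array}
\]
\[
\begin{array}{c|cccccccc}
j&9&10&11&12&13&14&15&16\\\hline
9z_j&4+2\omega&5+2\omega&5+\omega&6&7&7+\omega&8&9\\
81Q&82&93&58&36&49&84&64&81
\end{array}
\]
Write $K[j,j']$ for the part of $K$ between $z_j$ and $z_{j'}$. Each $K[2j,2j+2]$ is an arc with apex $z_{2j+1}$. The arcs $K[4,5]$, $K[11,12]$ and $K[12,13]$ have apexes $(8+2\omega)/27$, $(17+2\omega)/27$ and $(19+\omega)/27$. At these points $81Q$ equals $82/3$, $163/3$ and $154/3$.

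\emph{The range $30\le81u\le108$.} The values above give
\[
\begin{array}{c|c|c}
81u&\text{a subset of }\{Q\le u\}&\text{its mass}\\\hline
30&K[0,4]&4/16\\
40&K[0,5]&5/16\\
58&K[0,5]\cup K[11,13]&7/16\\
84&K[0,6]\cup K[11,16]&11/16
\end{array}
\]
We need $192\,G(u)\ge81u$. The four masses, multiplied by $192$, are $48,60,84,132$. They are at least $40,58,84,108$ respectively, which suffices because $G$ is non-decreasing.

\emph{The range $0<u\le4/9$.} Let $Y(y)=\mu\{z\in K:\eta(z)\le y\}$. The sets $K[0,5]\cup K[11,16]$, $K[0,6]\cup K[10,16]$ and $K$ show that
\[
Y(1/3)\ge5/8,\qquad Y(2/3)\ge3/4,\qquad Y(1)=1 .
\]
A real translate $C$ of $3^{-l}K$ contains $2^{m-l}$ disjoint real translates of $3^{-m}K$ for each $m\ge l$. Hence
\begin{equation}\label{strip}
\mu\{z\in C:\eta(z)\le3^{-m}y\}\ge2^{-m-l}Y(y).
\end{equation}
Let $j\ge1$. Take $C=3^{-j}K\subset K$, on which $|z|^2\le9^{-j}$, and $m=2j-q$ with $0\le q\le j$. We obtain
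\[
G\big((1+3^qy)9^{-j}\big)\ge2^qY(y)\,8^{-j}.
\]
This gives the following table, in which the last three columns require $j\ge2$:
\[
\begin{array}{c|ccccccc}
(q,y)&(0,\frac13)&(0,\frac23)&(1,\frac13)&(1,\frac23)&(2,\frac13)&(2,\frac23)&(2,1)\\[2pt]\hline
t&4/3&5/3&2&3&4&7&10\\
8^jG(t9^{-j})\ge&5/8&3/4&5/4&3/2&5/2&3+\frac12&4
\end{array}
\]
The extra $\frac12$ comes from the arc $3^{-j}(2+K/3)\subset K$, which is disjoint from $3^{-j}K$. On it $|z|^2\le\frac{49}9\,9^{-j}<6\cdot9^{-j}$. By \eqref{strip} with $l=j+1$, $m=2j$ and $y=1$, it has a subset of mass $\frac128^{-j}$ on which $\eta\le9^{-j}$.

Divide each bound by the next value of $t$, and the last bound by $12$. By monotonicity, $8^jG(t9^{-j})\ge3t/8$ for $4/3\le t\le4$. If $j\ge2$, then also $8^jG(t9^{-j})\ge t/3$ for $4/3\le t\le12$. Since
\[
\frac38\cdot\frac98=\frac13\Big(\frac98\Big)^2=\frac{27}{64},
\]
the case $j=1$ proves the lemma on $[4/27,4/9]$, and the cases $j\ge2$ prove it on $(0,4/27]$. The two ranges together cover $(0,4/3]$.
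\end{proof}

\begin{lemma}\label{end}
If $v$ is an end of an arc $C$ and $0<d\le|C|$, then $\mu(C\cap B(v,d))\ge d^s$. Equality holds if and only if $|C|/d$ is an integer power of $\lambda$.
\end{lemma}

\begin{proof}
We may take $C=K$ and $v=0$. Let $F(d)=\mu(K\cap B(0,d))$. By \eqref{sectors} at the apex $w$, the second half of $K$ meets $B(0,1/\lambda)$ only at $w$. Thus $F(d/\lambda)=F(d)/2$ for $d\le1$. As $F(1)=1$, it is enough to prove $F(d)>d^s$ for $1/3<d^2<1$.

Suppose first that $9d^2=3+u$ with $0<u\le4/3$. The ball contains the first half of $K$. The third quarter of $K$ is the image of $K$ under $z\mapsto w+\bar\omega z/3$, and $|w+\bar\omega z/3|=|z+i\sqrt3|/3$. So Lemma~\ref{cusp} gives
\[
4F(d)\ge2+G(u)\ge2+\tfrac{27}{64}u>2+\tfrac s3u\ge(3+u)^{s/2}=4d^s .
\]
Here we used $s<81/64$ and the concavity of $(3+u)^{s/2}$.

In the remaining range $13/27\le d^2<1$, write $d^2=(1-t)^2+t^2/3$ with $0<t\le1/3$. The quadrilateral $\Delta\cap\{\operatorname{Re}z\le1-t\}$ has its vertices in $B(0,d)$. Therefore
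\[
1-F(d)\le\nu(t):=\mu\{z\in K:\operatorname{Re}z>1-t\}.
\]
The first one, two and three quarters of $K$ lie in the half-planes $\operatorname{Re}z\le1/3$, $1/2$ and $2/3$ respectively. It follows that $\nu(2/3)\le3/4$, $\nu(1/2)\le1/2$, and $\nu(\tau/3)=\nu(\tau)/4$ for $\tau\le1$. Define
\[
\tau_1=\tfrac13,\qquad\tau_2=\tfrac29,\qquad\tau_3=\tfrac16,\qquad\tau_{m+3}=\tau_m/3 .
\]
Then $\nu(\tau_m)\le\frac98\tau_{m+1}$ for $m=1,2,3$, and hence for all $m$.

The function $\psi(\tau)=|1-\tau+i\tau/\sqrt3|^s$ is convex and decreasing on $[0,1/3]$. Moreover $\psi(0)=1$ and $\psi(2/9)=(151/243)^{s/2}=0.740\ldots<3/4$. So $1-\psi(\tau)>\frac98\tau$ for $0<\tau\le2/9$. Choosing $m$ with $\tau_{m+1}<t\le\tau_m$, we conclude that
\[
1-F(d)\le\nu(\tau_m)\le\tfrac98\tau_{m+1}<1-\psi(\tau_{m+1})\le1-\psi(t)=1-d^s.\qedhere
\]
\end{proof}

\subsection{Balls with arbitrary centre}

The idea is to attach a vertex to each ball and to apply Lemma~\ref{end}, with two different radii, to the arcs meeting there.

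\begin{proof}[Proof of Theorem~\ref{koch}]
Let $x\in\Gamma$, $0<d<1/2$ and $B=B(x,d)$. Choose a decreasing sequence of arcs containing $x$, one of each generation. The first has diameter $1$, so it is not contained in $B$. Let $C$ be the last one not contained in $B$, and let $k$ be its generation. The next arc $C_1$ is a half of $C$ with $x\in C_1\subset B$. Let $v$ be the common end of $C$ and $C_1$, and let $C'$ be the other arc of generation $k$ that ends at $v$.

Rescale so that $d=1$. We must show $\mu(B)\ge2$. Put $a=|x-v|\in[0,1]$ and
\[
\alpha=\sqrt{1-\tfrac34a^2}-\tfrac12a,\qquad\beta=\sqrt{1-\tfrac14a^2}+\tfrac{\sqrt3}2a .
\]
Both are concave functions of $a$, and $0\le\alpha\le1\le\beta$. By \eqref{sectors}, a point $y$ with $|y-v|=t$ satisfies
\begin{align*}
|x-y|^2&\le a^2+t^2-\sqrt3\,at\le1&&\text{if }y\in C\text{ and }t\le\beta,\\
|x-y|^2&\le a^2+t^2+at\le1&&\text{if }y\in C'\text{ and }t\le\alpha .
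\end{align*}
Since $C\not\subset B$, we have $\beta<|C|=|C'|$. Lemma~\ref{end} therefore applies to both arcs:
\begin{equation}\label{two}
\mu(C\cap B)\ge\mu(C\cap B(v,\beta))\ge\beta^s,\qquad\mu(C'\cap B)\ge\alpha^s .
\end{equation}
The tangent lines of the convex function $t^s$ at $1/3$ and at $\lambda$ give
\begin{equation}\label{tangent}
\alpha^s\ge\tfrac14+s\big(\tfrac34\alpha-\tfrac14\big),\qquad\beta^s\ge2+s\big(\tfrac2\lambda\beta-2\big).
\end{equation}
We also record the values
\begin{equation}\label{values}
\begin{array}{llll}
\alpha>0.651,&\beta>1.401,&2\beta/\lambda>1.618&\text{at }a=1/2,\\
\alpha>0.176,&&2\beta/\lambda>1.931&\text{at }a=9/10.
\end{array}
\end{equation}
We claim that $\mu(B)>2$ whenever $a>0$.

\emph{Case 1: $0<a\le1/2$.} The concave function $\alpha+\beta$ equals $2$ at $a=0$ and exceeds $2$ at $a=1/2$. So $\alpha+\beta>2$, and $\mu(B)\ge\alpha^s+\beta^s>2$ by convexity.

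\emph{Case 2: $1/2\le a\le9/10$.} By \eqref{values}, the concave function $L=\frac34\alpha+\frac2\lambda\beta$ exceeds $2.06$ at both ends of this interval, and hence throughout. By \eqref{two} and \eqref{tangent},
\[
\mu(B)\ge\tfrac94+s\big(L-\tfrac94\big)>2.25-0.19\,s>2 .
\]

\emph{Case 3: $9/10\le a<1$.} Put $\delta=1-a$. The concave function $2\beta/\lambda-2$ vanishes at $a=1$ and exceeds $-0.07$ at $a=9/10$. Thus
\begin{equation}\label{loss}
\mu(C\cap B)\ge2-0.7\,s\delta .
\end{equation}
The bound $\alpha^s$ is of order $\delta^s$ and does not make up for this loss, so we estimate $\mu(C'\cap B)$ again.

We have $|C|\ge|C_1|\ge a$, and $v$ is wide in every second generation. So $v$ is wide in some generation, at least $k$, whose arcs have diameter $\ell\in(a/3,a]$. Let $D\subset C$ and $D'\subset C'$ be the arcs of that generation at $v$, and let $x^*$ be the other end of $D$. Then $D\cup D'$ is an arc of diameter $\lambda\ell$ with end $x^*$. Also $\delta\le0.1<(\lambda-1)\ell$. Lemma~\ref{end} gives
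\[
\mu(D'\cap B(x^*,\ell+\delta))\ge(\ell+\delta)^s-\ell^s\ge s\ell^{s-1}\delta\ge\tfrac34(0.9)^{s-1}s\delta>0.72\,s\delta .
\]
The point $x^*$ lies on the outer side of the sector of $C$. Let $x'$ be the point of that side at distance $a$ from $v$. Moving $x$ to $x'$ does not decrease its angle at $v$ with any $y\in C'$. Hence
\[
|x-y|\le|x'-y|\le a-\ell+|x^*-y|\qquad(y\in C').
\]
It follows that $D'\cap B(x^*,\ell+\delta)\subset B$. Together with \eqref{loss}, this gives $\mu(B)>2$.

\emph{Case 4: $a=1$.} Here $\beta=\lambda$, so $\mu(B)\ge2$. Suppose that equality holds. By \eqref{two} and Lemma~\ref{end}, $|C|$ is a power of $\lambda$. Since $\lambda<|C|=\lambda|C_1|\le2\lambda$, we get $|C_1|=\lambda$ and $\mu(C_1)=2$. The other half $C_2$ of $C$ then has no mass in $B$, so it misses the interior of $B$. In particular the common end $v'$ of $C_1$ and $C_2$ satisfies $|x-v'|=1$.

Thus $x$ is at distance $1$ from both ends of $C_1$, and so it is the apex of $C_1$. It lies on an inner side at $v'$. The other inner side at $v'$ makes an angle of $60^\circ$ with $x-v'$, and contains points of $C_2\setminus\{v'\}$ arbitrarily close to $v'$. These points are interior to $B$, a contradiction. The claim is proved.

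If $a=0$, then $x=v$ and $\alpha=\beta=1$, so \eqref{two} gives $\mu(B)\ge2$. This completes the proof of \eqref{sharp}.

Return to the original scale. Equality in \eqref{sharp} forces $x=v$ and, by Lemma~\ref{end}, $d=\lambda^{-j-1}$ for some $j\ge k$. The point $v$ is also a vertex of generation $j$. Conversely, equality holds for all such balls by Lemmas~\ref{lattice} and \ref{end}.

Finally, apply \eqref{moran} to $K$, taking for $\mathcal O$ the interior of $\Delta$. A ball contained in $\mathcal O$ has radius less than $1/2$ and meets $\Gamma$ only in $K$. So $h(x,d)\le2^{s-1}$ for every ball in \eqref{moran}. Equality holds for arbitrarily small balls centred at the vertex $z_5=(3+\omega)/9\in\mathcal O$. Hence $P^s(K)=2^{s-1}$, and the value for $\Gamma$ follows by additivity.
\end{proof}

\section{Self-similar sets of dimension less than one}\label{sec:small}

\subsection{General case}

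When $s<1$, the mass of a small cylinder is much larger than its diameter. An optimal set therefore cannot split it.

\begin{lemma}\label{allnothing}
Under the hypotheses of Theorem~\ref{finite}, let $F\subset E$ be closed. Suppose that $\mu(E_{\mathbf i}\setminus F)\le r_{\mathbf i}/c$ for every cylinder $E_{\mathbf i}$ of generation at least $k$ that meets $F$. Then $F$ is a union of cylinders of generation $k$.
\end{lemma}

\begin{proof}
For such a cylinder and any $j$, the choice of $k$ gives $r_{\mathbf i}/c<(r_{\min}r_{\mathbf i})^s\le\mu(E_{\mathbf ij})$. So every $E_{\mathbf ij}$ meets $F$. By induction, all subcylinders of $E_{\mathbf i}$ meet $F$. As $F$ is closed, it contains $E_{\mathbf i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
By \cite[Theorem 1]{LM}, $P^s(E)$ is the maximum of $h$ on $E\times(0,c/r_{\min}]$, and it is attained at some $(x,d)$ with $d\ge c$. Put $\theta=2^s/P^s(E)$. Exhausting open balls by closed ones, we get
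\begin{equation}\label{lower}
\mu(B'(z,t))\ge\theta t^s\qquad(z\in E,\ 0<t\le c/r_{\min}),
\end{equation}
with equality at $(x,d)$. In particular $\theta d^s\le1$.

Let $F=E\setminus B'(x,d)$. Suppose that $E_{\mathbf i}$ has generation at least $k$ and meets $F$. Then $r_{\mathbf i}<c\le d$, and $E_{\mathbf i}$ misses $B'(x,d-r_{\mathbf i})$. Hence
\[
\mu(E_{\mathbf i}\setminus F)\le\theta d^s-\theta(d-r_{\mathbf i})^s\le\theta d^s\,\frac{r_{\mathbf i}}d\le\frac{r_{\mathbf i}}c .
\]
By Lemma~\ref{allnothing}, $E\cap B'(x,d)\in\mathcal A_k$. Choose $j$ with $r_j=r_{\min}$, and put $d_0=r_jd\le c$. The set
\[
A_0:=E\cap B'(f_j(x),d_0)=f_j(E\cap B'(x,d))
\]
belongs to $\mathcal A_{k+1}\setminus\{E\}$, and satisfies $\mu(A_0)=\theta d_0^s$ and $\rho(A_0)\ge d_0$.

On the other hand, for any $A\in\mathcal A_{k+1}\setminus\{E\}$, inequality \eqref{lower} gives $\mu(A)\ge\theta\min\{\rho(A),c/r_{\min}\}^s$. So every quotient in \eqref{finP} is at most $P^s(E)$. Since $d_0<c/r_{\min}$, the same inequality forces $\rho(A_0)=d_0$. This proves \eqref{finP}.

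For \eqref{finH} we use the known formula $H^s(E)=\inf|U|^s/\mu(U)$, where $U$ runs over the compact subsets of $E$ of positive measure \cite{Ma,Mo}. If $U\subset E_j$, replacing $U$ by $f_j^{-1}(U)$ preserves the quotient. We may thus require $|U|\ge c$. These sets form a compact family in the Hausdorff metric, on which $\mu(U)/|U|^s$ is upper semicontinuous. So the infimum is attained at some $F$. If $E_{\mathbf i}$ meets $F$, then $|F\cup E_{\mathbf i}|\le|F|+r_{\mathbf i}$, and the optimality of $F$ gives
\[
\mu(F\cup E_{\mathbf i})\le\mu(F)\big(1+r_{\mathbf i}/|F|\big)^s\le\mu(F)+r_{\mathbf i}/c .
\]
Lemma~\ref{allnothing} shows that $F\in\mathcal A_k$.
\end{proof}

\subsection{Homothetic case}

Let $f_i(x)=r_ix+(1-r_i)t_i$. For $u\ne0$, let $I(u)$ be the set of indices $i$ that maximize $\langle t_i,u\rangle$. The next lemma needs no assumption on separation or dimension.

\begin{lemma}\label{face}
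Let $x=\pi(\mathbf i)$. Let $\varphi$ be differentiable at $x$ with gradient $u\ne0$, and suppose that $\varphi\le\varphi(x)$ on some $E_{\mathbf i(m)}$. Then for all large $m$:
\begin{enumerate}
\item[(i)] $i_m\in I(u)$;
\item[(ii)] $E_{\mathbf i(m)}$ lies in the half-space $\langle z-x,u\rangle\le0$ and contains a corner on its boundary.
\end{enumerate}
In particular, $x$ is a corner if $I(u)$ has only one element.
\end{lemma}

\begin{proof}
Fix $j\in I(u)$ and let $M=\langle t_j,u\rangle$. Since $E$ lies in the convex hull of the $t_i$, we have $\langle\cdot,u\rangle\le M$ on $E$. Hence, for some $\varepsilon>0$, we have $\langle\cdot,u\rangle\le M-\varepsilon$ on each $E_i$ with $i\notin I(u)$. Put $x_m=f_{\mathbf i(m)}(t_j)$. If $i_{m+1}\notin I(u)$, then
\[
|x_m-x|\le r_{\mathbf i(m)}|E|,\qquad\langle x_m-x,u\rangle\ge\varepsilon r_{\mathbf i(m)} .
\]
For large $m$ this gives $\varphi(x_m)>\varphi(x)$, which proves (i). A point coded by letters of $I(u)$ alone satisfies $\langle\cdot,u\rangle=M$. This gives (ii), with the corner $x_m$.
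\end{proof}

The following lemma is proved by a transversality argument of the usual type.

\begin{lemma}\label{generic}
Let $s<1$. Almost every $(t_1,\dots,t_N)$ satisfying the SSC has the following properties.
\begin{enumerate}
\item[(a)] If $y\in E$, $z\ne y$ is a corner and $i\ne j$, then $\langle y-z,t_i-t_j\rangle\ne0$.
\item[(b)] If $y\ne z$ are in $E$ and $i,j,k,l$ are distinct, then $y-z$ is not orthogonal to both $t_i-t_j$ and $t_k-t_l$.
\item[(c)] If $A\ne E$ is a finite union of cylinders, $x\in A$, and $y\ne y'$ are both nearest to $x$ in $E\setminus A$, then $x=(y+y')/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda\subset\mathbb R^N$ be the attractor of the homotheties with the same ratios whose fixed points are the basis vectors $e_i$. Let $T$ be the matrix with columns $t_i$. Then $T$ maps $\Lambda$, its cylinders and its corners onto those of $E$, bijectively under the SSC. The upper box dimension of $\Lambda$ is at most $s<1$. Hence $H^1(\Lambda)=0$ and $H^2(\Lambda-\Lambda)=0$.

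For $v\in\mathbb R^N$ put $g_{ij}(T,v)=\langle Tv,T(e_i-e_j)\rangle$. At a zero of $g_{ij}$ with $u=Tv\ne0$, the derivative with respect to $T$ in the direction $u\xi^{\top}$, $\xi\in\mathbb R^N$, is $|u|^2(\xi_i-\xi_j)$. So at such zeros $g_{ij}$ has rank $m=1$ in $T$. At common zeros, with $i,j,k,l$ distinct, the pair $(g_{ij},g_{kl})$ has rank $m=2$.

By the implicit function theorem, the equations locally express $m$ entries of $T$ as smooth functions of $v$ and the other entries. If $v$ is confined to a compact $H^m$-null set, Fubini's theorem shows that the resulting matrices form a null set. Countably many neighbourhoods suffice. Letting $v$ range over $\Lambda-q$, for each of the countably many corners $q$ of $\Lambda$, proves (a). Letting it range over $\Lambda-\Lambda$ proves (b).

For (c), fix the words defining $A$; there are countably many choices. Call $(T,p,q,q')$ \emph{bad} if $p,q,q'\in\Lambda$ and the points $x=Tp$, $y=Tq$, $y'=Tq'$ violate (c). Take a bad quadruple $(T_0,p_0,q_0,q_0')$. The vectors $x-y$ and $x-y'$ have the same length and are neither equal nor opposite, so they are independent. Choose $\zeta\perp x-y'$ with $\langle\zeta,x-y\rangle>0$, and put $S=\zeta(p_0-q_0)^{\top}$.

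The derivative of $|T(p-q)|^2$ in the direction $S$ is a positive number $3\gamma$ at $(T_0,p_0,q_0)$, and is $0$ at $(T_0,p_0,q_0')$. Choose a ball $W$ around $T_0$ and small cylinders $V,D,D'$ of $\Lambda$ around $p_0,q_0,q_0'$, with $D$ and $D'$ corresponding to subsets of $E\setminus A$. We take them so small that the derivative is at least $2\gamma$ on $W\times V\times D$ and at most $\gamma$ on $W\times V\times D'$. Then
\[
g(T,p)=\min_{q\in D}|T(p-q)|^2-\min_{q\in D'}|T(p-q)|^2
\]
is Lipschitz on $W\times V$ and increases at rate at least $\gamma$ in the direction $S$.

On a line parallel to $S$, the matrices $T\in W$ with $g(T,p)=0$ for some $p\in V$ therefore form a Lipschitz image of a subset of $\Lambda$. This has length zero, so all such matrices form a null set. Every bad quadruple in $W\times V\times D\times D'$ satisfies $g(T,p)=0$. Countably many of these neighbourhoods cover the bad quadruples, and (c) follows.
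\end{proof}

\begin{proof}[Proof of Theorem~\ref{typical}]
Assume (a), (b) and (c). By \eqref{finP} and scaling, it is enough to show that each $\rho(A)$ is the distance between two corners or half of it. Let $x\in A$ attain $\rho(A)$, let $y\in E\setminus A$ be nearest to $x$, and put $u=x-y$. Both $A$ and $E\setminus A$ are open in $E$. So Lemma~\ref{face} applies at $y$ to $\varphi(z)=-\frac12|z-x|^2$, whose gradient there is $u$.

Suppose first that $y$ is the only nearest point. Then nearest points to $x'$ in $E\setminus A$ tend to $y$ as $x'\to x$. Hence $\frac12\dist(\cdot,E\setminus A)^2$ is differentiable at $x$ with gradient $u$, and Lemma~\ref{face} applies at $x$ too. Choose a corner $x'\in A$ close to $x$ with $\langle x'-x,u\rangle=0$, and let $y'\in E\setminus A$ be nearest to $x'$. As $y'$ is close to $y$, we have $\langle y'-y,u\rangle\le0$. Thus
\[
\langle x'-y',u\rangle\ge|u|^2,\qquad|x'-y'|\le\rho(A)=|u| .
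\]
It follows that $x'-y'=u$. By (a), $I(u)$ has one element. So $x$ and $y$ are corners, and $\rho(A)=|x-y|$.

Suppose now that there is a second nearest point $y'$. By (c), $y'-y=2u$, and Lemma~\ref{face} applies at $y'$ with gradient $-u$. The function $\langle\cdot,u\rangle$ is not constant on $E$, so $I(u)$ and $I(-u)$ are disjoint. By (b), one of them has a single element, so one of $y,y'$ is a corner. By (a), both sets then have a single element. Hence $y$ and $y'$ are corners, and $\rho(A)=|y-y'|/2$.
\end{proof}

\section{Large dimension and examples}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{never}]
We may assume that the cylinders in the union all have the same generation $k$. The other cylinders of generation $k$ have no mass in $B'(x,d)$, so they are disjoint from this open ball. Let $\Sigma$ be the compact set of codes beginning with their words.

Take $\mathbf i\in\Sigma$ and $y=\pi(\mathbf i)$. If $|y-x|>d$, some $E_{\mathbf i(m)}$ is at positive distance from $B(x,d)$. If $|y-x|=d$, apply Lemma~\ref{face} to $\varphi(z)=-\frac12|z-x|^2$. It shows that some $E_{\mathbf i(m)}$ lies in the half-space $\langle z-y,y-x\rangle\ge0$. By compactness, finitely many cylinders of these two kinds cover $\pi(\Sigma)$.

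For small $\delta>0$, those of the first kind miss $B(x,d+\delta)$. If $z\in B(x,d+\delta)$ belongs to one of the second kind, then
\[
|z-y|^2+2\langle z-y,y-x\rangle\le2d\delta+\delta^2,
\]
and both terms on the left are non-negative. So $z$ is within $O(\sqrt\delta)$ of $y$ and within $O(\delta)$ of the tangent hyperplane at $y$. This region is covered by one ball of radius $O(\sqrt\delta)$, and also by $O(\delta^{-(n-1)/2})$ balls of radius $\delta$. Hence
\[
\mu(B(x,d+\delta))-\mu(B(x,d))=O\big(\min\{\delta^{s/2},\delta^{s-(n-1)/2}\}\big)=o(\delta).
\]
For small $\delta$ we therefore have $h(x,d+\delta)>h(x,d)$ and $B(x,d+\delta)\subset\mathcal O$. The theorem follows from \eqref{moran}.
\end{proof}

\begin{enumerate}
\item \textbf{The gasket, the carpet and the sponge.} The Sierpinski gasket and carpet are planar sets of dimension greater than $3/2$, and the Menger sponge has dimension greater than $2$. Theorem~\ref{never} applies to all three. In contrast with the von Koch curve, their packing measures are not attained in \eqref{moran} by any ball that cuts out finitely many cylinders.

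\item \textbf{Disconnected gaskets.} For $r<1/2$, let $S_r\subset\mathbb C$ be generated by the homotheties of ratio $r$ with fixed points $0,1,\omega$. It is proved in \cite[Theorem 2]{LM} that
\[
P^s(S_r)=h(0,1-r)=\Big(\frac{2(1-r)}r\Big)^s\qquad\text{for }r\le1/3 .
\]
The numerical results there suggest that this persists up to $r\approx0.365$. In fact it fails for every $r>1/3$.

To see this, note that the circle $|z|=1-r$ meets $S_r$ only at $y=1-r$ and $y=(1-r)\omega$. On the cylinder of the first generation containing $y$ we have $|z|\ge1-r+|z-y|/2$. Enlarging the radius by $\delta$ thus adds mass $O(\delta^s)=o(\delta)$, since $s>1$. So $h(0,1-r+\delta)>h(0,1-r)$ for small $\delta$. Moreover $h(0,rd)=h(0,d)$ for $d\le1$, so the larger value is also taken by arbitrarily small balls. By \cite[Theorem 1]{LM}, it is a lower bound for $P^s(S_r)$.
\end{enumerate}

The exact Hausdorff measure of the von Koch curve and the exact packing measure of the Sierpinski gasket are not determined here.

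\end{document}
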